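\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qout}{Q_{\rm out}}
\newcommand{\Qin}{Q_{\rm in}}

\title{Fluctuations of diamond aggregation\\for arbitrary bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
 Consider internal diffusion-limited aggregation on the square lattice, driven
 by the uniformly layered walk of Kager and Levine that steps towards the
 origin with probability~$p$. The cluster grows as a diamond. This paper
 determines the size of its inner and outer errors at radius~$n$ for every
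 $p\in[0,1)$. For $p<1/2$ both errors are of order $n^{1/2}$, which proves a
 conjecture of Kager and Levine. For $p=1/2$ they are of order $n^{1/4}$. In
 both cases the rescaled errors converge jointly to the extremes of an explicit
 Gaussian family. For $p>1/2$ the inner error is of order $\log\log n$ and the
 outer error is of order $\sqrt{\log n}$, and we identify both leading
 constants.
\end{abstract}

\section{Introduction and overview}
\label{sec:introduction}

\subsection{Motivation}

In internal diffusion-limited aggregation (internal DLA), particles leave the
origin one after another, and each performs a random walk until it finds a
vacant site, where it settles~\cite{DF}. For simple random walk on~$\Z^2$ the
limit shape is a disk~\cite{LBG}. The deviations from this disk are at most
logarithmic in the radius~\cite{AG,JLS1}, and their spatial averages are
asymptotically Gaussian~\cite{JLS2}. Fluctuations have also been studied on
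trees~\cite{BB}, on the comb~\cite{AR} and on cylinders~\cite{BSY}.

To see how the cluster depends on the law of the walk, Kager and
Levine~\cite{KL} introduced a family of walks on~$\Z^2$ that step inward with
probability~$p$ and outward with probability $1-p$. For every $p<1$ the limit
shape is a diamond, but the roughness of the boundary changes with~$p$. They
proved that the errors at radius~$n$ are almost surely $O(\sqrt{n\log n})$ for
all~$p$, and $O(\log n)$ for $p>1/2$. For $p=0$ they showed that the errors
exceed a multiple of $\sqrt{n\log\log n}$ infinitely often.

They conjectured that for every $p<1/2$ the errors are of order $\sqrt n$ up to
logarithmic factors, so that there is an abrupt transition at $p=1/2$. They
also asked whether the outer error is larger than the inner
error~\cite[Sections 1 and~5]{KL}. To our knowledge no lower bound has been
proved for any $p>0$, and the upper bounds have not been improved. The purpose
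of this paper is to find the exact order of both errors for all~$p$. This
proves the conjecture, exhibits a new exponent at $p=1/2$, and shows that the
two errors have different orders precisely when $p>1/2$.

\subsection{Notations and overview}

For $x\in\Z^2$ let $\|x\|=|x_1|+|x_2|$. We write $o$ for the origin,
$L_k=\{x:\|x\|=k\}$ for the $k$th \emph{layer}, and $D_k=\{x:\|x\|\le k\}$ for
the diamond of radius~$k$. For integers $k\ge1$ we have $\#L_k=4k$ and
$v_k:=\#D_k=2k(k+1)+1$.

The walk is built from two kernels. For $x,y\ge1$ set
\begin{equation}
 \Qout\bigl((x,y),(x,y+1)\bigr)=\frac{y+1/2}{x+y+1},\qquad
 \Qin\bigl((x,y),(x,y-1)\bigr)=\frac{y-1/2}{x+y-1},
 \label{equ:kernels}
\end{equation}
and give the remaining probability to $(x+1,y)$ and $(x-1,y)$, respectively.
From $(x,0)$, the kernel $\Qout$ moves to each of $(x,\pm1)$ with probability
$1/(2x+2)$ and otherwise to $(x+1,0)$, while $\Qin$ moves to $(x-1,0)$. Both
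kernels are extended by the symmetries of the lattice. From the origin, $\Qout$
moves to a uniform site of~$L_1$ and $\Qin$ does not move. We fix $p\in[0,1)$,
put $q=1-p$, and let all walks have the kernel $p\Qin+q\Qout$.

Let $A(m)$ be the cluster formed by $m$ particles, the first of which settles
at~$o$. The \emph{inner} and \emph{outer errors} are the nonnegative integers
\[
 \delta^-_n=n-\max\{k:D_k\subset A(v_n)\},\qquad
 \delta^+_n=\min\{k:A(v_n)\subset D_k\}-n.
\]

To describe their limit for $p\le1/2$ we need a continuous-time Markov chain
on~$\Z$. From $y\ne0$ it takes a unit step away from~$0$ at rate $p(|y|+1/2)$,
and a unit step towards~$0$ at rate $q(|y|-1/2)$. From~$0$ it jumps to each of
$\pm1$ at rate $p/2$. The rates grow linearly, so the chain does not explode.
We denote it by~$(Y_t)$ and its transition function by $P_t(y,x)$. Set
\[
 \begin{array}{lll}
  a_n=n^{1/2},\quad & \omega(t)=(q-p)e^{-3(q-p)t}\quad & \mbox{if }p<1/2,\\[2pt]
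  a_n=n^{1/4}, & \omega(t)=(4\pi t)^{-1/2} & \mbox{if }p=1/2,
 \end{array}
\]
and define
\begin{equation}
 K(y,y')=\int_0^\infty\sum_{x\in\Z}P_t(y,x)P_t(y',x)\,\omega(t)\,dt.
 \label{equ:K}
\end{equation}
We shall see that this integral is finite. Let $(G_{\iota,y})_{y\in\Z}$, for
$\iota=0,1,2,3$, be four independent centred Gaussian sequences with
covariance~$K$, one for each corner of the diamond. We write $\sup G$ and
$\inf G$ for the extremes over all $\iota$ and~$y$.

\begin{theorem}
 \label{the:outward}
 Let $0\le p\le1/2$. Then, as $n\to\infty$,
 \[
  \Bigl(\frac{\delta^-_n}{a_n},\frac{\delta^+_n}{a_n}\Bigr)
  \longrightarrow(-\inf G,\ \sup G)\qquad\mbox{in distribution.}
 \]
 The two limit variables have the same law, and they are almost surely finite
 and strictly positive. Moreover, $\delta^\pm_n=O(a_n\sqrt{\log n})$ almost
 surely.
\end{theorem}

The case $p<1/2$ proves the conjecture of Kager and Levine, and shows that at a
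given radius there is no logarithmic correction. It also gives
$\limsup\delta^\pm_n/\sqrt n>0$ almost surely, since $\delta^\pm_n>\eps\sqrt n$
holds infinitely often with probability at least $\Prob[\sup G>\eps]$.

\begin{theorem}
 \label{the:inward}
 Let $1/2<p<1$ and $r=p/q$. Then the sequence $\delta^-_n-\log_r\log n$ is
 tight, and
 \[
  \frac{\delta^+_n}{\sqrt{2\log_r n}}\longrightarrow1
  \qquad\mbox{in probability.}
 \]
 Moreover, $\delta^\pm_n=O(\sqrt{\log n})$ almost surely.
\end{theorem}

The idea behind Theorem~\ref{the:outward} is that near an axis the walk rarely
moves sideways. We stop all particles on a layer slightly inside~$L_n$. From
there on, the lattice rows near the axes fill up almost as separate
one-dimensional systems, so the errors can be read off from the numbers of
stopped particles. These numbers are asymptotically Gaussian, and their
variances decay away from the axes.

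Section~\ref{sec:outward} carries out this argument. It relies on an estimate
for the exit distribution of the walk, which is proved in
Section~\ref{sec:exit} by writing the walk as a product of orthogonal
projections. Section~\ref{sec:inward} contains the proof of
Theorem~\ref{the:inward}. Throughout, $c$ and~$C$ are positive constants that
depend only on~$p$ and may change from line to line, and $n$ is assumed to be
large.

\section{The cluster for $p\le1/2$}
\label{sec:outward}

\subsection{The walk and further notations}
\label{ssec:walk}

We begin with a geometric description of the walk, valid for all~$p$. Let $\T$
be the circle $\R/4\Z$. For $j\ge1$, number the sites of~$L_j$ counterclockwise
by $i\in\Z/4j\Z$, giving $(j,0)$ the number~$0$. To the $i$th site~$x$ we
assign the arc
\[
 I_x=\Bigl[\frac{i-1/2}{j},\frac{i+1/2}{j}\Bigr)\subset\T,
\]
and we put $I_o=\T$. A direct comparison with the definitions shows that under
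either kernel, the probability of a step from~$x$ to a site~$x'$ of the target
layer is
\begin{equation}
 |I_x\cap I_{x'}|\,/\,|I_x|.
 \label{equ:overlap}
\end{equation}
For instance, the fraction of the arc of $(j-y,y)$ that lies beyond
$(y+1/2)/(j+1)$ is $(y+1/2)/(j+1)$, in agreement with~(\ref{equ:kernels}).

The \emph{radial path} $\rho_t=\|X_t\|$ of the walk~$(X_t)$ is a Markov chain.
Given the radial path, the walk moves according to~(\ref{equ:overlap}). Hence a
walk started uniformly on a layer is uniform on its current layer at all times,
even conditionally on the whole radial path. This conditional uniformity is
found in~\cite[Section~2]{KL}, and for walks in wedges in~\cite{Du}
and~\cite[Lemma~2]{Ka}.

For $z\in L_k$ and $x\in D_k$, let $h_z(x)$ be the probability that the walk
started from~$x$ first hits~$L_k$ at~$z$. The function~$h_z$ is harmonic for
the walk on~$D_{k-1}$, and by uniformity
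\begin{equation}
 \sum_{x\in L_j}h_z(x)=\frac{\#L_j}{4k}\qquad(0\le j\le k).
 \label{equ:meanvalue}
\end{equation}

Let $d(x)=\min(|x_1|,|x_2|)$ be the distance from~$x$ to the axes. For $j>2|y|$
we write $[\iota,y]_j$ for the site of~$L_j$ obtained by rotating $(j-|y|,y)$
through $\iota$ right angles. The sites with given $\iota$ and~$y$ form a
\emph{row}. By~(\ref{equ:kernels}), under either kernel
\begin{equation}
 \Prob\bigl[\mbox{a step from $[\iota,y]_j$ changes $y$}\bigr]\le(|y|+1)/j.
 \label{equ:sidestep}
\end{equation}

For the rest of this section we assume $p\le1/2$. We need the following
information on the functions~$h_z$, whose proof is given in
Section~\ref{sec:exit}.

\begin{proposition}
 \label{pro:exit}
 {\rm(a)} For all $k\ge1$ and $z\in L_k$,
 \[
  V_z:=\sum_{x\in D_{k-1}}h_z(x)^2\le Ca_k^2\,(1+d(z))^{-1/12}.
 \]
 {\rm(b)} Fix $\iota,\iota',y,y'$, and let $z=[\iota,y]_k$ and
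 $z'=[\iota',y']_k$. Then
 \[
  \lim_{k\to\infty}a_k^{-2}\sum_{x\in D_{k-1}}h_z(x)h_{z'}(x)
  =\one_{\{\iota=\iota'\}}K(y,y').
 \]
\end{proposition}

\subsection{Stopping the particles on a layer}

A \emph{configuration}~$\eta$ places $\eta(x)$ particles at each site~$x$, with
a finite total~$|\eta|$. Let these particles walk one after another, each until
it is at a site where no earlier particle has settled, and call the resulting
cluster $A(\eta)$.

We use the abelian property of Diaconis and Fulton~\cite{DF}, in the form given
in~\cite[Section~3]{KL}. Attach to each site a stack of independent steps of
the walk, and let a move consist of sending one particle from a multiply
occupied site along the next unused step there. Then the final configuration
does not depend on the order of the moves, also when moves are allowed only in
a given set. It follows that $A(\eta)$ is increasing in~$\eta$. Furthermore, if
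we interrupt the moves at a stopping time and see the configuration~$\eta'$,
then the final cluster has conditionally the law of $A(\eta')$.

Suppose that $\eta$ is supported in~$D_{k-1}$. In the process \emph{stopped
on~$L_k$}, particles are not moved once they reach~$L_k$. We write~$S$ for the
set of sites of~$D_{k-1}$ that are occupied at the end, and $N_z$ for the
number of particles at $z\in L_k$. If $N_z\ge1$, then $z$ is also occupied in
$A(\eta)$ and in the process stopped on any later layer.

The next lemma is a version of the tail estimates of Asselah and
Gaudilli\`ere~\cite[Section~2]{AG}.

\begin{lemma}
 \label{lem:tails}
 Let $\eta$ be supported in~$D_{k-1}$ and constant on each layer, and let
 $z\in L_k$. Suppose that $\mu:=(|\eta|-v_{k-1})/4k>0$, and let $V$ be the sum
 of $h_z(x)^2$ over the sites $x\in D_{k-1}$ with $\eta(x)=0$. Then for $t>0$,
 both $\Prob[N_z\le\mu-t]$ and $\Prob[N_z\ge\mu+t,\ S=D_{k-1}]$ are at most
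 \[
  \exp\Bigl(-\min\Bigl\{\frac{t^2}{8(\mu+V)},\frac t4\Bigr\}\Bigr).
 \]
 In particular, $\Prob[N_z=0]\le\exp\bigl(-\mu^2/(8(\mu+V))\bigr)$.
\end{lemma}

\begin{proof}
 Let $|\lambda|\le1/2$ and $\theta=e^\lambda-1$. The function
 $\psi=1+\theta h_z$ is positive, and it is harmonic on~$D_{k-1}$. Optional
 stopping, applied to one particle at a time, gives
 \[
  \Exp\Bigl[e^{\lambda N_z}\prod_{x\in S}\psi(x)\Bigr]=\prod_x\psi(x)^{\eta(x)}.
 \]
 If $\lambda<0$, then $\psi\le1$, and replacing $S$ by~$D_{k-1}$ can only
 decrease the left side. If $\lambda>0$, we restrict the expectation to the
 event $S=D_{k-1}$. Thus $\Exp[e^{\lambda N_z}]$ in the first case, and
 $\Exp[e^{\lambda N_z};S=D_{k-1}]$ in the second, is at most
 \[
  \prod_{x\in D_{k-1}}\psi(x)^{\eta(x)-1}\le e^{\theta\mu+\theta^2V}
  \le e^{\lambda\mu+2\lambda^2(\mu+V)}.
 \]
 Here we used $s-s^2\le\log(1+s)\le s$ for $s\ge-1/2$, and the identity
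 $\sum_{x\in D_{k-1}}(\eta(x)-1)h_z(x)=\mu$, which follows
 from~(\ref{equ:meanvalue}). Now apply Markov's inequality with
 $|\lambda|=\min\{1/2,\ t/(4(\mu+V))\}$.
\end{proof}

We also need to know that a uniform load on one layer spreads out evenly. The
last step of the following proof is the recursion of Lawler, Bramson and
Griffeath~\cite{LBG}.

\begin{lemma}
 \label{lem:load}
 Let $u$ be an integer with $k^{1/8}\le u\le k^{2/3}$, and let
 $\eta=\one_{D_{k-1}}+u\one_{L_k}$. Then
 \[
  \Prob\bigl[A(\eta)\not\subset D_{k+u+12u^{2/3}}\bigr]\le Ck^2e^{-cu^{1/3}}.
 \]
\end{lemma}

\begin{proof}
 We may assume that $k$ is large. Put $s=\lceil u^{2/3}\rceil$ and $l=k+u-s$.
 For $k<j\le l$, apply Lemma~\ref{lem:tails} to the process stopped on~$L_j$.
 By~(\ref{equ:meanvalue}) we have $V\le j-k\le u$, and the mean
 $\mu_j=(ku-\sum_{i=k}^{j-1}i)/j$ satisfies
 \[
  s/2\le u-(j-k)-u^2/k\le\mu_j\le u-(j-k).
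 \]
 So a given site of~$L_j$ receives no particle with probability at most
 $e^{-s^2/64u}$. Next apply the upper tail bound on~$L_l$ with $t=s$, noting
 that $\mu_l\le s$. Outside an event of probability $Ck^2e^{-cu^{1/3}}$, the
 process stopped on~$L_l$ fills~$D_{l-1}$ and leaves at most $2s$ particles on
 each site of~$L_l$.

 We compare this configuration with the one formed by $\one_{D_l}$ and $16sl$
 further particles, placed independently and uniformly on~$L_l$. By Chernoff's
 bound, the latter is larger with probability at least $1-4le^{-s/2}$. Let
 $e_j(i)$ be the expected number of occupied sites of~$L_{l+j}$ after $i$ of
 the further particles have settled. A particle can settle in~$L_{l+j+1}$ only
 if its walk first hits~$L_{l+j}$ at an occupied site. This hitting point is
 uniform and independent of the current cluster. Therefore
 \[
  e_{j+1}(i+1)-e_{j+1}(i)\le e_j(i)/4l,
 \]
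 with $e_0(i)=4l$ and $e_j(0)=0$ for $j\ge1$. By induction,
 $e_j(i)\le4l(i/4l)^j/j!$. In particular
 $e_{12s}(16sl)\le4l(e/3)^{12s}\le4le^{-s}$. Since $l+12s\le k+u+12u^{2/3}$,
 the lemma follows.
\end{proof}

\subsection{Reduction to the rows near the axes}

We now fix~$n$, write $a=a_n$, and set
\[
 w=\lceil Ba\sqrt{\log n}\,\rceil,\quad k=n-w,\quad k'=k+4w,\quad
 y_*=n^{1/20},\quad b=\lceil an^{-1/1000}\rceil,
\]
where the constant~$B$ is chosen in the next lemma. A site~$x$ is called
\emph{near} if $d(x)\le y_*$, and \emph{far} otherwise. From now on $S$
and~$N_z$ refer to $v_n$ particles started at the origin and stopped on~$L_k$.
The corresponding mean in Lemma~\ref{lem:tails} is
\begin{equation}
 \mu=\frac1k\sum_{j=k}^nj=w+O(\log n).
 \label{equ:mu}
\end{equation}

\begin{lemma}
 \label{lem:good}
 If $B$ is large enough, the following hold with probability at least
 $1-n^{-2}$:
 \begin{enumerate}
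 \item[\rm(i)] $S=D_{k-1}$;
 \item[\rm(ii)] $|N_z-w|\le w/2$ for all $z\in L_k$, and $|N_z-w|\le b$ for all
  far $z\in L_k$;
 \item[\rm(iii)] every far site~$x$ with $k\le\|x\|\le n-b$ belongs to
  $A(v_n)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 For $1\le j<n$, the process stopped on~$L_j$ has mean at least $n-j$. By
 Lemma~\ref{lem:tails}, a site $x\in L_j$ receives no particle in this process
 with probability at most
 \[
  \exp\Bigl(-\frac{(n-j)^2}{8(n-j+V_x)}\Bigr).
 \]
 Proposition~\ref{pro:exit}(a) gives $V_x\le Ca^2$ for all~$x$, and
 $V_x\le Ca^2n^{-1/240}$ for far~$x$. Hence the probability is at most $n^{-5}$
 if $j<k$ and $B$ is large, and also if $x$ is far and $j\le n-b$. A union
 bound gives (i) and~(iii). Statement~(ii) follows in the same way from the two
 tail bounds on~$L_k$, with $t=w/4$ and with $t=b/2$.
\end{proof}

On the event in this lemma we have $\delta^-_n\le w$. Applying
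Lemma~\ref{lem:load} with $u=2w$, we also find that $\delta^+_n\le2w$ with
probability at least $1-2n^{-2}$. By the Borel--Cantelli lemma, this proves the
almost sure bound in Theorem~\ref{the:outward}.

The next lemma expresses that the near rows are almost isolated from one
another.

\begin{lemma}
 \label{lem:row}
 A walk started from a near site~$x$ with $k\le\|x\|<k'$ stays in its row up to
 and including its first visit to~$L_{k'}$, except with probability at most
 $\eps_n:=Cy_*w/a^2$.
\end{lemma}

\begin{proof}
 Let $R=\lceil a^2/4\rceil$, and stop the radial path when it reaches $k-R$
 or~$k'$. It is a submartingale, so it stops at $k-R$ with probability at most
 $4w/R$. The expected number of steps is at most $4w/(q-p)$ if $p<1/2$, and at
 most $4w(R+4w)$ if $p=1/2$. Both are bounded by $Cwn/a^2$. Since $k-R\ge n/2$,
 by~(\ref{equ:sidestep}) each step leaves the row with probability at most
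 $Cy_*/n$.
\end{proof}

Note that $\eps_n\to0$, and that
\begin{equation}
 y_*w\eps_n\le Cn^{1/10}\log n=o(a).
 \label{equ:few}
\end{equation}
We write $o_P(a)$ for a random quantity whose ratio to~$a$ tends to zero in
probability.

\begin{proposition}
 \label{pro:reduction}
 We have
 \[
  \delta^-_n=\max_{z\in L_k}(w-N_z)+o_P(a),\qquad
  \delta^+_n=\max_{z\in L_k}(N_z-w)+o_P(a).
 \]
\end{proposition}

\begin{proof}
 Condition on a stopped configuration that satisfies (i) and~(ii) of
 Lemma~\ref{lem:good}. Let $\Delta^-$ and~$\Delta^+$ be the maxima of
 $(w-N_z)_+$ and $(N_z-w)_+$ over the near sites $z\in L_k$. By~(ii) they
 differ by at most~$b$ from the maxima in the statement. So it suffices to show
 that $\delta^\pm_n=\Delta^\pm+o_P(a)$.

 Give each particle on~$L_k$ an independent walk. Call a particle from a near
 site \emph{stray} if its walk fails to stay in its row up to its first visit
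 to~$L_{k'}$. The number~$J$ of stray particles has mean at most
 $Cy_*w\eps_n$, so $J=o_P(a)$ by~(\ref{equ:few}), and we may assume $J\le w$.
 Each of the three steps below concerns only the conditional law of the final
 cluster. By the abelian property we may therefore use a different order of
 release in each step. These orders do not depend on the walks.

 \emph{Step 1: each near row is filled by its own particles.} Release the
 particles in any fixed order. Let the length of a near row be the number of
 consecutive occupied sites in it, counted outward from~$L_k$. All of~$D_{k-1}$
 is occupied. So as long as the length is less than~$4w$, each particle of this
 row that is not stray increases it. Hence the row of~$z$ ends up with length
 at least $N_z-J$, that is, it is occupied up to layer $n+(N_z-w)-J-1$. Together
 with Lemma~\ref{lem:good}(iii), this gives
 \[
  \delta^+_n\ge\Delta^+-o_P(a),\qquad\delta^-_n\le\Delta^-+o_P(a).
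 \]

 \emph{Step 2: upper bound on the outer error.} Let $u=w+b$, and set aside
 $(N_z-u)_+$ particles at each $z\in L_k$. This number is zero at far sites and
 at most~$\Delta^+$ at near sites. Release the other particles first. By
 Lemma~\ref{lem:load}, with probability tending to one they settle in~$D_{k_1}$,
 where $k_1=k+u+\lceil12u^{2/3}\rceil=n+o(a)$. By monotonicity we may then fill
 all of~$D_{k_1}$ before we release the particles that were set aside.

 We claim that as long as only~$i$ stray particles have been released, the
 cluster lies in $D_{k_1+\Delta^++i}$. Note that $k_1+\Delta^++J<k'$. A stray
 particle increases the radius of the cluster by at most one. Any other
 particle settles at the first vacant site of its own row. Beyond~$D_{k_1}$
 that row holds at most $\Delta^+-1$ earlier particles that are not stray and at
 most~$i$ stray ones, so this vacant site lies in $D_{k_1+\Delta^++i}$. The
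 claim follows by induction, and therefore $\delta^+_n\le\Delta^++o_P(a)$.

 \emph{Step 3: lower bound on the inner error.} Choose a near $z\in L_k$ with
 minimal~$N_z$. Let $U$ be the part of its row in the layers $k,\dots,k'-1$,
 and let $z^*$ be the site of this row in~$L_{k'}$. By Lemma~\ref{lem:row} we
 have $h_{z^*}\ge1-\eps_n$ on~$U$. The strong Markov property
 and~(\ref{equ:meanvalue}) then give
 \[
  \sum_{x\in L_k\setminus\{z\}}\Prob_x[\mbox{the walk hits $U$ before $L_{k'}$}]
  \le\sum_{x\in L_k\setminus\{z\}}\frac{h_{z^*}(x)}{1-\eps_n}
  \le\frac{\eps_n}{1-\eps_n}.
 \]
 Let $J'$ be the number of particles from sites other than~$z$ whose walks
 hit~$U$ before~$L_{k'}$. Its mean is at most $Cw\eps_n=o(a)$. By Step~2, with
 probability tending to one no particle reaches~$L_{k'}$, and then at most
 $N_z+J'$ sites of~$U$ become occupied. On the other hand, at least
 $w-\delta^-_n$ sites of~$U$ are occupied, by the definition of~$\delta^-_n$.
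 Since also $\delta^-_n\ge0$, we conclude that $\delta^-_n\ge\Delta^--o_P(a)$.
\end{proof}

\subsection{Identification of the limit}

It remains to find the limit law of the extremes of the~$N_z$. We first treat
finitely many sites, by the martingale method of Jerison, Levine and
Sheffield~\cite{JLS2}. We use McLeish's theorem~\cite[Theorem~2.3]{McL} in the
following form. If the entries of a martingale difference array are bounded by
constants tending to zero, and the sum of their squares tends to $\sigma^2>0$
in probability, then their sum is asymptotically normal with mean zero and
variance~$\sigma^2$.

Fix real numbers $\gamma_{\iota,y}$, finitely many and at least one of them
nonzero, and let $\phi=\sum\gamma_{\iota,y}h_{[\iota,y]_k}$. Let $\xi_i$ be the
final position of the $i$th particle in the stopped process. Since $\phi$ is
harmonic on~$D_{k-1}$, the variables $\phi(\xi_i)-\phi(o)$, $1\le i\le v_n$,
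are martingale differences, bounded uniformly in~$n$. On the event of
Lemma~\ref{lem:good}, Equation~(\ref{equ:meanvalue}) gives
\[
 \sum_{i\le v_n}\bigl(\phi(\xi_i)-\phi(o)\bigr)
 =\sum_{\iota,y}\gamma_{\iota,y}\bigl(N_{[\iota,y]_k}-\mu\bigr).
\]
On the same event $\sum_i|\phi(\xi_i)|=O(n)$, while $\phi(o)=O(1/n)$. Therefore
\[
 \sum_{i\le v_n}\bigl(\phi(\xi_i)-\phi(o)\bigr)^2
 =\sum_{x\in D_{k-1}}\phi(x)^2+O(w).
\]
We have $w=o(a^2)$ and $a_k/a\to1$. So by Proposition~\ref{pro:exit}(b), this
sum divided by~$a^2$ tends to the variance of
$\sum\gamma_{\iota,y}G_{\iota,y}$. That variance is positive
by~(\ref{equ:K}), because $P_t(y,x)\to\one_{\{x=y\}}$ as $t\downarrow0$. By
McLeish's theorem and~(\ref{equ:mu}), the variables $(N_{[\iota,y]_k}-w)/a$
converge to the $G_{\iota,y}$ in the sense of finite-dimensional distributions.

Next we discard the sites away from the corners. At most eight sites of~$L_k$
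have a given value of $d(z)$. For fixed $\eps>0$, Lemma~\ref{lem:tails} with
$t=\eps a$ and Proposition~\ref{pro:exit}(a) show that for large~$n$
\[
 \Prob\Bigl[\max_{d(z)>M}|N_z-\mu|\ge\eps a,\ S=D_{k-1}\Bigr]
 \le16\sum_{y>M}e^{-c\eps^2y^{1/12}}+8ne^{-n^{1/5}}.
\]
The right side vanishes as $n\to\infty$ and then $M\to\infty$.
Proposition~\ref{pro:exit} also gives $K(y,y)\le C(1+|y|)^{-1/12}$, so that
$G_{\iota,y}\to0$ almost surely as $|y|\to\infty$. Hence the extremes of~$G$
are finite, and the extremes of $(N_z-w)/a$ converge jointly to them. With
Proposition~\ref{pro:reduction}, this proves the convergence in
Theorem~\ref{the:outward}. The two limits have the same law because $-G$ is
distributed as~$G$. The following lemma completes the proof.

\begin{lemma}
 Almost surely $\sup G>0$.
\end{lemma}

\begin{proof}
 By~(\ref{equ:K}), $K$ is the Gram matrix of the functions
 $\phi_y(t,x)=P_t(y,x)$ in the $L^2$ space of $\omega(t)\,dt$ times counting
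 measure. The chain leaves a state $m\ge0$ at rate at most $m+1$. So for
 $y\ge1$,
 \[
  \|\phi_y\|^2\ge\int_0^\infty e^{-2(y+1)t}\omega(t)\,dt\ge c/y.
 \]
 To get from~$y$ to $[-M,M]$, the chain must visit and leave each of the states
 $M+1,\dots,y$. Applying Markov's inequality to the exponential of minus the
 sum of the corresponding holding times, we get
 \[
  \phi_y(t,x)\le e^M\prod_{m=M+1}^y\frac{m+1}{m+2}=\frac{e^M(M+2)}{y+2}
  \qquad(t\le M,\ |x|\le M<y).
 \]
 Thus $\phi_y/\|\phi_y\|$ tends weakly to zero as $y\to\infty$. For any~$m$ we
 can therefore choose $m$ of the variables $G_{0,y}$ with arbitrarily small
 pairwise correlations. This shows that $\Prob[\sup G\le0]\le2^{-m}$ for
 every~$m$.
\end{proof}

\section{Properties of the exit distribution}
\label{sec:exit}

This section is devoted to the proof of Proposition~\ref{pro:exit}. We still
assume $p\le1/2$, and we fix $z\in L_k$.

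\subsection{Time reversal and smoothing}

We regard a function on~$L_j$ as a function on~$\T$ that is constant on the
arcs of~$L_j$. Let $\Pi_j$ be the orthogonal projection of $L^2(\T)$ onto these
functions. By~(\ref{equ:overlap}), a step from~$L_j$ acts on functions
as~$\Pi_j$, and a step to~$L_j$ acts on probability densities as~$\Pi_j$.

Start the radial path at $j<k$, let $T$ be its hitting time of~$k$, and put
$\hat\rho_t=\rho_{T-t}$. Define
\[
 f_0=k\one_{I_z},\qquad f_t=\Pi_{\hat\rho_t}f_{t-1}\quad(1\le t\le T),\qquad
 u_t=\|f_t\|_2^2.
\]
Conditioning on the radial path gives $h_z=\Exp_j[f_T]/k$ on~$L_j$. At the same
time, $f_t$ is the density at time~$t$ of the \emph{backward walk}
$(\hat X_t)$, which starts at~$z$ and visits the layers~$\hat\rho_t$ according
to~(\ref{equ:overlap}). Hence
\begin{equation}
 h_z(x)=\frac jk\,\Prob_j[\hat X_T=x]\qquad(x\in L_j,\ 1\le j<k).
 \label{equ:reversal}
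\end{equation}
Moreover, by Jensen's inequality,
\begin{equation}
 W_R:=\sum_{x\in L_{k-R}}h_z(x)^2\le\frac1k\,\Exp_{k-R}[u_T]
 \qquad(1\le R\le k).
 \label{equ:W}
\end{equation}

The sequence $(u_t)$ is nonincreasing and starts at $u_0=k$. We need two bounds
on its decay. The first is proved by Nash's method~\cite{Na}, with the usual
truncation argument (see for instance~\cite{GMT}).

\begin{lemma}
 \label{lem:smoothing}
 For every radial path and $1\le t\le T$ the following hold:
 \begin{enumerate}
 \item[\rm(i)] $u_t\le\max\{16,\ 160k^2/t\}$;
 \item[\rm(ii)] if $y=d(z)\ge1$ and $t\ge ky^{-2/3}$, then $u_t\le Cky^{-1/6}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (i) Suppose that $u=u_t\ge16$ and $t<T$. Write $f=f_t$, $j=\hat\rho_t$ and
 $j'=\hat\rho_{t+1}$. Then $j\ge\|f\|_\infty\ge u$, so $j'=j\pm1$. Let $f(i)$
 be the value of~$f$ on the $i$th arc of~$L_j$. Give the edge $\{i,i+1\}$ of
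 the cycle $\Z/4j\Z$ the weight $\kappa_i={\rm dist}(i+1/2,\,j\Z)$, and put
 \[
  \mathcal E(f)=\sum_i\kappa_i\bigl(f(i+1)-f(i)\bigr)^2.
 \]
 The point $(i+1/2)/j$ is at distance $\kappa_i/(jj')$ from the nearest
 endpoint of an arc of~$L_{j'}$. So $\Pi_{j'}f$ is constant on the interval of
 radius $\kappa_i/2j^2$ around this point, while $f$ equals $f(i)$ on one half
 of the interval and $f(i+1)$ on the other. These intervals are disjoint, and
 therefore
 \begin{equation}
  u_t-u_{t+1}=\|f-\Pi_{j'}f\|_2^2\ge\mathcal E(f)/4j^2.
  \label{equ:energy}
 \end{equation}

 Let $g=(f-u/4)_+$. Since $\int f=1$ and $g^2\ge f^2-uf/2$, we have
 $\sum_ig(i)^2\ge ju/2$, and $g$ is nonzero at no more than $4j/u\le j/4$
 indices. Consider a maximal run of~$\ell$ consecutive such indices, and an
 index~$i$ in this run at distance~$y$ from~$j\Z$. Leave the run from~$i$ in
 the direction away from the nearest point of~$j\Z$. This crosses at
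 most~$\ell$ edges, whose weights are at least $\min\{y+m+1/2,\ \ell\}$ for
 $m=0,1,\dots$. By the Cauchy--Schwarz inequality,
 \[
  g(i)^2\le\Bigl(1+\sum_{y\le m<\ell}\frac1{m+1/2}\Bigr)\mathcal E',
 \]
 where $\mathcal E'$ is the part of $\mathcal E(g)$ that comes from edges
 touching the run. Each value of~$y$ occurs at most twice in the run, so the sum
 of $g(i)^2$ over the run is at most $5\ell\mathcal E'$. Summing over the runs
 gives
 \[
  ju/2\le5(4j/u)\,\mathcal E(g)\le(20j/u)\,\mathcal E(f).
 \]
 With~(\ref{equ:energy}) this shows that $u_t-u_{t+1}\ge u_t^2/160k^2$. Hence
 $1/u_t$ increases by at least $1/160k^2$ per step as long as $u_t\ge16$, which
 proves~(i).

 (ii) We may assume that $y$ is large and, by symmetry, that $z=(k-y,y)$ with
 $y\le k/2$. It suffices to treat $t_0=\lceil ky^{-2/3}\rceil\le2ky^{-2/3}$. In
 the open quadrant, a step of the backward walk from a site $x\in L_j$
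 to~$L_{j\pm1}$ changes~$x_2$ by $\pm1$ with probability
 $(x_2\pm1/2)/(j\pm1)$. We couple it with a comparison walk that has the same
 radial path, but makes these changes independently with probability~$y/k$.

 By Chebyshev's inequality, the comparison walk makes more than $4y^{1/3}$
 changes in $t_0$ steps with probability at most $y^{-1/3}$. As long as this
 has not happened and the two walks agree, they are in the open quadrant, and
 their transition probabilities differ by at most $Cy^{1/3}/k$. So they agree
 at time~$t_0$, except with probability $Cy^{-1/3}$. At least half of the $t_0$
 radial steps have the same direction. The number of changes that the
 comparison walk makes in those steps is binomial with variance at least
 $y^{1/3}/4$, and is independent of the other changes. Its atoms are at most
 $Cy^{-1/6}$. The same bound then holds for the atoms of~$\hat X_{t_0}$, and
 $u_{t_0}\le\|f_{t_0}\|_\infty\le Cky^{-1/6}$.
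\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:exit}(a)]
 We have $V_z=\sum_{R=1}^kW_R$ and $W_R\le1$. Put $y=\max\{d(z),1\}$. By
 (\ref{equ:W}) and Lemma~\ref{lem:smoothing}(ii),
 \begin{equation}
  W_R\le\Prob_{k-R}[T<ky^{-2/3}]+Cy^{-1/6}.
  \label{equ:Wnear}
 \end{equation}
 Since $T\ge R$, this gives $V_z\le Cky^{-1/6}$, which settles the case
 $p<1/2$.

 For $p=1/2$, the radial path is a simple random walk folded about the point
 $-1/2$. Hence $\Prob_{k-R}[T\le t]\le2e^{-R^2/2t}$, and so
 $\Exp_{k-R}[1/T]\le C/R^2$. As $R\le k$, Lemma~\ref{lem:smoothing}(i) gives
 \begin{equation}
  W_R\le C\min\{1,\ k/R^2\}.
  \label{equ:Wfar}
 \end{equation}
 We use (\ref{equ:Wnear}) for $R\le\sqrt k\,y^{1/12}$ and (\ref{equ:Wfar}) for
 larger~$R$. The result is $V_z\le C\sqrt k\,(y^{-1/3}+y^{-1/12})$, as
 required.
\end{proof}

\subsection{Scaling limit of the backward walk}

We now show how the chain~$(Y_t)$ arises. Let $z=[\iota,y]_k$ with $\iota$
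and~$y$ fixed, and let $k\to\infty$. Introduce the clock
$s(t)=\sum_{m=1}^t1/\hat\rho_m$, and let $s_{\rm out}(t)$ be the part of this
sum that comes from outward steps of~$\hat\rho$. Consider first deterministic
radial paths such that
\begin{equation}
 \min_t\hat\rho_t\to\infty,\qquad s(T)\to\tau<\infty,\qquad
 \max_t|s_{\rm out}(t)-p\,s(t)|\to0.
 \label{equ:clock}
\end{equation}
We claim that for every $x\in\Z$, the probability that $\hat X_T$ lies in the
row $(\iota,x)$ tends to $P_\tau(y,x)$.

To see this, stop the row coordinate of the backward walk when it reaches
$\pm M$, where $M>|y|$. By the definition of the kernels, its transition matrix
at step~$m$ is exactly $I+\Lambda_{\rm out}/\hat\rho_m$ or
$I+\Lambda_{\rm in}/\hat\rho_m$, according to the direction of the step. Here
$\Lambda_{\rm out}$ and~$\Lambda_{\rm in}$ are fixed finite matrices, and
$\Lambda=p\Lambda_{\rm out}+q\Lambda_{\rm in}$ is the generator of~$(Y_t)$
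stopped at $\pm M$. Over a block of steps in which the clock advances by
$\eps+o(1)$, the product of these matrices is
$I+\eps\Lambda+O(\eps^2)+o(1)$. So the full product tends to
$e^{\tau\Lambda}$. Since $(Y_t)$ does not explode, letting $M\to\infty$ proves
the claim. The limit is a probability distribution, so the convergence holds in
total variation.

\begin{proof}[Proof of Proposition~\ref{pro:exit}(b)]
 The origin contributes $1/16k^2$ to the sum and can be ignored. For $j\ge1$,
 Equation~(\ref{equ:reversal}) gives
 \begin{equation}
  \sum_{x\in L_j}h_z(x)h_{z'}(x)=(j/k)^2\,\Prob_j[\hat X_T=\hat X'_{T'}],
  \label{equ:collision}
 \end{equation}
 where the two backward walks start from $z$ and~$z'$ and are independent, with
 independent radial paths.

 Let $p<1/2$ and $j=\lfloor\sigma k\rfloor$ with $\sigma\in(0,1)$. By the law
 of large numbers, $T=(k-j)/(q-p)+o(k)$, and uniformly in $t\le T$ the
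 path~$\rho$ makes $pt+o(k)$ inward steps up to time~$t$, with errors understood
 in probability. Inward steps of~$\rho$ are outward steps of~$\hat\rho$. Hence
 (\ref{equ:clock}) holds in probability, with $\tau=\log(1/\sigma)/(q-p)$. It
 follows that (\ref{equ:collision}) tends to
 \[
  \one_{\{\iota=\iota'\}}\,\sigma^2\sum_xP_\tau(y,x)P_\tau(y',x).
 \]
 We integrate over~$\sigma$ by bounded convergence. The substitution
 $\sigma=e^{-(q-p)t}$ then yields~(\ref{equ:K}).

 Let $p=1/2$ and $j=k-\lceil\sigma\sqrt k\,\rceil$ with $\sigma>0$. By
 Donsker's theorem, $T/k$ converges in law to the time~$\tau_\sigma$ at which a
 standard Brownian motion first hits~$\sigma$, and
 $\max_t(k-\rho_t)/\sqrt k$ is tight. So by Skorokhod's representation we may
 assume that (\ref{equ:clock}) holds with $\tau=\tau_\sigma$. For $p=1/2$ the
 jump rates of~$(Y_t)$ are symmetric, and the sum of two independent copies
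 of~$\tau_\sigma$ has the law of~$\tau_{2\sigma}$. Therefore
 (\ref{equ:collision}) tends to
 $\one_{\{\iota=\iota'\}}\Exp[P_{\tau_{2\sigma}}(y,y')]$. The
 bound~(\ref{equ:Wfar}) and the Cauchy--Schwarz inequality allow us to
 integrate over~$\sigma$ by dominated convergence. Finally, $\tau_\sigma$ has
 density $\sigma(2\pi t^3)^{-1/2}e^{-\sigma^2/2t}$, so that
 \[
  \int_0^\infty\Exp[P_{\tau_{2\sigma}}(y,y')]\,d\sigma
  =\int_0^\infty\frac{P_t(y,y')}{\sqrt{8\pi t}}\,dt
  =\int_0^\infty\frac{P_{2t}(y,y')}{\sqrt{4\pi t}}\,dt=K(y,y').\qedhere
 \]
\end{proof}

\section{The cluster for $p>1/2$}
\label{sec:inward}

In this section we fix $p\in(1/2,1)$, write $r=p/q$, and prove
Theorem~\ref{the:inward}. The walk now returns to the origin many times before
it settles, so it is convenient to grow the cluster from excursions.

\subsection{Growth from excursions}

An \emph{excursion} is a walk that steps from~$o$ to a uniform site of~$L_1$
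and runs until it returns to~$o$. Let independent excursions arrive at the
times of a Poisson process of rate one. Set $\mathcal A_0=\{o\}$, and whenever
an excursion leaves the current cluster~$\mathcal A_t$, add the first site that
it visits outside. Apart from pauses at the origin, the walk is a concatenation
of independent excursions. So we may identify the successive values
of~$\mathcal A_t$ with $A(1),A(2),\dots$.

Let $z\in L_k$. By the gambler's ruin formula and uniformity, the probability
that an excursion reaches~$L_k$ and first does so at~$z$ is
\[
 \alpha_k=\frac{r-1}{4k(r^k-1)}.
\]
The expected number of visits of an excursion to~$L_k$ is $r^{1-k}/p$. Hence
the probability~$\beta_z$ that it visits~$z$ is at most $r^{1-k}/4kp$. At the
times $t_m:=mr^m$ we therefore have
\begin{equation}
 c\,\frac mk\,r^{m-k}\le\alpha_kt_m\le\beta_zt_m\le C\,\frac mk\,r^{m-k}.
 \label{equ:rates}
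\end{equation}

\begin{lemma}
 \label{lem:vacant}
 For $1\le k\le m$ and $z\in L_k$ we have
 $\Prob[z\notin\mathcal A_{t_m}]\le C\exp(-cr^{m-k})$.
\end{lemma}

\begin{proof}
 We use the comparison argument of~\cite{LBG}. Let $M$ be the number of
 excursions up to time~$t_m$ that first hit~$L_k$ at~$z$. It is Poisson with
 mean $\lambda=\alpha_kt_m\ge cr^{m-k}$. Attach an independent walk to each
 site $x\in D_{k-1}\setminus\{o\}$, and use it as the continuation of the
 excursion that adds~$x$. Let $M'$ count those attached walks that hit~$L_k$
 before~$o$ and first do so at~$z$. This is a sum of independent indicators,
 with mean at most $\sum_{j<k}r^{j-k}\le C$ by uniformity, so
 $\Exp[e^{M'}]\le C$.

 If $z$ is vacant at time~$t_m$, then each of the $M$ excursions added a site
 before it reached~$L_k$, and hence $M\le M'$. This has probability at most
 $\Prob[M\le\lambda/2]+\Prob[M'\ge\lambda/2]\le Ce^{-\lambda/8}$.
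\end{proof}

By Lemma~\ref{lem:vacant}, the expected size of $D_m\setminus\mathcal A_{t_m}$
is at most~$Cm$. By~(\ref{equ:rates}), the same holds for
$\mathcal A_{t_m}\setminus D_m$. For integers $1\le b\le n/2$ we have
$|v_{n\pm b}-v_n|\ge2bn$. Since the clusters are nested, Markov's inequality
gives
\begin{equation}
 \Prob\bigl[\mathcal A_{t_{n-b}}\subset A(v_n)\subset\mathcal A_{t_{n+b}}\bigr]
 \ge1-C/b.
 \label{equ:sandwich}
\end{equation}
It therefore suffices to prove the first two assertions of
Theorem~\ref{the:inward} for the errors of~$\mathcal A_{t_m}$ relative
to~$D_m$.

\subsection{The inner error}

Put $\ell=\lceil\log_r\log m\rceil$, and let $C_0$ be a large integer constant.
By Lemma~\ref{lem:vacant} and a union bound, for large~$m$
\begin{equation}
 \Prob[D_{m-\ell-C_0}\not\subset\mathcal A_{t_m}]\le m^{-2}.
 \label{equ:inner}
\end{equation}

For the opposite bound take $k=m-\ell+C_0$. By~(\ref{equ:rates}), if $C_0$ is
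large enough, then $\beta_zt_m\le\frac12\log m$ for all $z\in L_k$. Choose a
set $Z\subset L_k$ of $\lfloor m/\log^2m\rfloor$ sites at mutual lattice
distances at least $\log^2m$. An excursion that visits two of these sites must
be in~$L_k$ again at least $\log^2m$ steps after its first visit to~$Z$. Given
that first visit, this has probability at most
$\sum_{t\ge\log^2m}(2\sqrt{pq})^t\le Ce^{-c\log^2m}$. So with probability
tending to one, no such excursion arrives before time~$t_m$.

For $z\in Z$, count the excursions up to time~$t_m$ that visit~$z$ and no other
site of~$Z$. These counts are independent Poisson variables, and each of them
vanishes with probability at least $m^{-1/2}$. Hence, with probability tending
to one, some site of~$L_k$ has not been visited at all. Together
with~(\ref{equ:inner}), this shows that the inner error of~$\mathcal A_{t_m}$
is within~$C_0$ of~$\ell$ with probability tending to one.
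By~(\ref{equ:sandwich}), the sequence $\delta^-_n-\log_r\log n$ is tight.

\subsection{The outer error}

Fix $\eps\in(0,1)$, and let $e_j$ be the expected number of sites
of~$\mathcal A_{t_m}$ in~$L_{m+j}$. An excursion can add a site of~$L_{m+j+1}$
only if it first hits~$L_{m+j}$ at an occupied site. As the cluster increases
in time, $e_{j+1}\le\alpha_{m+j}t_me_j\le Cr^{-j}e_j$. Since $e_0\le4m$, we
obtain
\begin{equation}
 \Prob[\mathcal A_{t_m}\not\subset D_{m+j}]\le e_j\le4mC^jr^{-j(j-1)/2}.
 \label{equ:outer}
\end{equation}
This tends to zero for $j=\lceil(1+\eps)\sqrt{2\log_rm}\,\rceil$.

For the lower bound we show that some row grows a long spike. Let $k=m-2\ell$
and $H=\lfloor(1-\eps)\sqrt{2\log_rm}\rfloor$. By~(\ref{equ:inner}) we have
$D_k\subset\mathcal A_{t_{m-1}}$ with probability tending to one. For
$0\le y\le m/\log m$ and $1\le i\le H$, say that an excursion has
\emph{type $(y,i)$} if it first hits~$L_k$ at $(k-y,y)$, and from there
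reaches~$L_{k+i}$ before~$L_{k-1}$ without leaving its row.

Started from~$k$, the radial path reaches $k+i$ before $k-1$ with probability
$(r-1)/(r^{i+1}-1)\ge cr^{-i}$. Conditioned on this event, it steps outward
from $k-1+j$ with probability $q(r^{j+1}-1)/(r^j-1)\ge p$. So it needs at most
$H/(p-q)$ steps on average. By~(\ref{equ:sidestep}), the conditional
probability of leaving the row is at most $CH/\log m\le1/2$. An excursion thus
has type $(y,i)$ with probability at least $c\alpha_kr^{-i}$.

Divide $(t_{m-1},t_m]$ into $H$ equal intervals, each of length at least
$ct_m/H$. Since $r^{m-k}\ge\log^2m$, Equation~(\ref{equ:rates}) shows that for
large~$m$ the expected number of excursions of type $(y,i)$ in the $i$th
interval is at least~$r^{-i}$. Call~$y$ \emph{successful} if for every~$i$ such
an excursion arrives in the $i$th interval. This has probability at least
\[
 \prod_{i=1}^H\frac{r^{-i}}2=m^{-(1-\eps)^2+o(1)}.
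\]
These events are independent for different~$y$, because the excursions involved
first hit~$L_k$ at different sites. There are at least $m/\log m$ values
of~$y$, so one of them is successful with probability tending to one.

Suppose that $y$ is successful and that $D_k\subset\mathcal A_{t_{m-1}}$. By
induction on~$i$, the row of $(k-y,y)$ is occupied up to layer $k+i$ at the end
of the $i$th interval. Indeed, the excursion of type $(y,i)$ passes only
through occupied sites until it reaches the site of this row in~$L_{k+i}$. So
the outer error of~$\mathcal A_{t_m}$ is at least $H-2\ell$. Since $\ell=o(H)$
and $\eps$ is arbitrary, (\ref{equ:sandwich}) and~(\ref{equ:outer}) show that
$\delta^+_n/\sqrt{2\log_rn}\to1$ in probability.

Finally, let $j_m=\lceil3\sqrt{\log_rm}\,\rceil$. By (\ref{equ:inner}),
(\ref{equ:outer}) and the Borel--Cantelli lemma, almost surely
$D_{m-j_m}\subset\mathcal A_{t_m}\subset D_{m+j_m}$ for all large~$m$.
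Comparing volumes, we see that for all large~$n$ the cluster $A(v_n)$ lies
between the two clusters~$\mathcal A_{t_m}$ with $m=n\pm2j_n$. Hence eventually
$\delta^\pm_n\le4j_n$. This completes the proof of Theorem~\ref{the:inward}.

\end{document}
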